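\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\im}{\,{\rm Im}\,}
\newcommand{\F}{{\cal F}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\ecm}{\,e\,{\rm cm}}

\begin{document}

\begin{center}
{\large\bf Electric Dipole Moments of Leptons in the See-Saw Model:\\[2mm]
the Complete Two-Loop Result at Order $1/M^2$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We obtain in closed form the two-loop electric dipole moment (EDM) of a charged lepton in the type-I see-saw model, at leading order in the inverse heavy masses. The result holds for any number of generations and singlets and for arbitrary heavy mass ratios. The lepton-number conserving contributions cancel. The rest is given by one bounded dilogarithmic function and contains no $\ln(M/M_W)$. This extends and corrects the formula of Archambault, Czarnecki and Pospelov, whose logarithm and $\pi^2$ term we reproduce by reversing the sign of one diagram. The EDM is a sum of areas enclosed by plane curves, which gives a sharp upper bound. With three or more distinct heavy masses it survives for massless light neutrinos, and in a fine-tuned example it reaches $10^{-31}\ecm$.
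\end{abstract}

\section{Introduction}

The Kobayashi-Maskawa phase accounts for the CP violation seen in meson decays, but has very little effect on electric dipole moments. Quark EDMs cancel at two loops \cite{Shab}. In paramagnetic molecules the Standard Model signal is equivalent to an electron EDM of about $10^{-35}\ecm$ \cite{EGP}, far below the limit $|d_e|<4.1\times10^{-30}\ecm$ \cite{JILA}.

Heavy Majorana neutrinos are a well motivated source of further phases, since they can explain both the light neutrino masses and the baryon asymmetry \cite{FY}. Ng and Ng \cite{Ng} observed that they induce $d_e$ already at two loops, through diagrams with crossed $W$ lines. Archambault, Czarnecki and Pospelov \cite{ACP} evaluated these diagrams for one generation and two nearly degenerate singlets of mass $M\gg M_W$. In terms of the Dirac masses $m_{1,2}$, their relative phase $\eta$ and the splitting $\Delta M$, they found
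\begin{equation}
\begin{split}
d_e&=e\,m_e\Big(\frac{G_F}{16\pi^2}\Big)^2\frac{\Delta M}{M}\,\frac{m_1^2m_2^2}{M^2}\;C\,\sin2\eta,\\
C_{\rm ACP}&=\frac{32}{3}\ln\frac{M}{M_W}-\frac{260}{9}+\frac{112}{27}\pi^2 .
\end{split}
\label{acp}
\end{equation}

Abada and Toma \cite{AT1} treated general masses and mixings, and integrated the two-$W$ diagrams numerically. They left out the diagrams with a $Z$ or a Higgs boson, noting that these are of the same order. After the cancellation of rainbow diagrams had been understood in general \cite{FHT}, they computed $Z$ and Higgs diagrams for pseudo-Dirac neutrinos, again as Feynman-parameter integrals \cite{AT2}. That calculation does not include the lepton-number violating terms. In the effective theory the matching is known at one loop \cite{ZZ}. Coy and Frigerio \cite{CF} noted that the two-loop EDM must be finite, and estimated a contribution of dimension ten. To our knowledge, the complete two-loop term of dimension six has not been given.

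In this paper we calculate that term. The answer is Eq.~(\ref{final}). In the special case (\ref{acp}) it gives
\begin{equation}
C=\frac{64\pi^2-600}{9}\simeq3.52,
\label{Cnew}
\end{equation}
which is smaller than $C_{\rm ACP}$ by a factor of 11 at $M=1$ TeV and of about 100 at $M=10^{16}$ GeV. We also show that the lepton-number conserving invariant does not contribute at this order, and we bound the EDM for any number of singlets. Appendix A contains the algebra. Appendix B checks the crossed diagrams by a second method and examines the disagreement with Eq.~(\ref{acp}).

\section{Description of the model}

We add any number of Majorana singlets $N_i$, with masses $M_i\gg v$, to the Standard Model. Writing $H=(\phi^+,v+\phi^0)$, with $v=174.1$ GeV and $G_F^2=1/(8v^4)$, we have
\begin{align}
-{\cal L}={}&\tfrac12M_i\bar N_iN_i+\Big\{y_\alpha\big[\bar\nu_\alpha\phi^++\bar e_\alpha(v+\phi^0)\big]P_Re_\alpha\nonumber\\
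&\qquad+Y_{\alpha i}\big[\bar\nu_\alpha(v+\phi^{0*})-\bar e_\alpha\phi^-\big]P_RN_i+{\rm H.c.}\Big\}.
\label{lag}
\end{align}
The mixing angles, the contribution of $N_i$ to the light mass matrix, and the tree-level light mass matrix itself are, up to signs,
\begin{equation}
\theta_{\alpha i}=\frac{vY_{\alpha i}}{M_i},\qquad
m^{(i)}_{\alpha\beta}=\frac{v^2Y_{\alpha i}Y_{\beta i}}{M_i},\qquad
m_\nu=\sum_im^{(i)} .
\end{equation}
The model of Ref.~\cite{ACP} has $vY_{e1}=m_1e^{-i\eta}$ and $vY_{e2}=m_2$.

Observables are unchanged when the leptons are rephased or $N_i\to-N_i$. At second order in $Y$ they therefore depend only on $|Y_{\beta i}|^2$, and there is no CP violation. At fourth order, a lepton line of external flavour $\alpha$ can carry two complex factors,
\begin{equation}
\begin{split}
T^D_{ij}&=Y_{\alpha i}(Y^\dagger Y)_{ij}Y^*_{\alpha j},\\
T^M_{ij}&=Y_{\alpha i}(Y^\dagger Y)_{ji}Y^*_{\alpha j}
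=\frac{M_iM_j}{v^4}\big[m^{(i)}m^{(j)\dagger}\big]_{\alpha\alpha}.
\end{split}
\end{equation}
Lepton number is conserved along the line for $T^D$ and is violated twice for $T^M$. Both obey $T_{ji}=T_{ij}^*$. Hence only the part of a loop integral that is antisymmetric in $M_i\leftrightarrow M_j$ contributes to the EDM.

\section{Computation of the lepton EDM at two loops}

We define $d_\alpha$ by ${\cal L}=-\frac i2d_\alpha\bar e_\alpha\sigma^{\mu\nu}\gamma_5e_\alpha F_{\mu\nu}$, with lepton charge $-e<0$. We keep all two-loop terms of order $1/M^2$, and neglect charged-lepton masses in comparison with the weak scale.

\subsection{Reduction to Yukawa diagrams}

Integrate out the singlets and diagonalize the charged-lepton Yukawa matrix of the effective theory. We first show that loops of this theory do not contribute to $d_\alpha$ at our order.

Two insertions of the dimension-five operator, with coefficient $C_5$, give terms proportional to $|C_5^{\beta\gamma}|^2$, which are CP even. A dimension-six operator inserted in a loop must conserve flavour and have a coefficient of at least fourth order in $Y$. It must therefore be generated at one loop. A one-loop coefficient of an operator with $n$ fields has degree $n$ in the couplings, counting the Higgs quartic twice. This leaves the classes $H^4D^2$, $H^6$, $\bar LLH^2D$, $(\bar LL)^2$ and $\bar\psi\psi H^3$ (see \cite{ZZ} for the coefficients). The flavour-conserving operators in the first four classes are CP even. In the last class only $(H^\dagger H)\bar L_\alpha He_\alpha$ enters the lepton dipole at one loop, and it does so with an extra factor $m_\alpha^2/m_h^2$.

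Thus $d_\alpha$ is given by the coefficient of the dipole operator alone. At two loops this coefficient has degree six in the couplings. The photon takes one power, the chirality flip another, and CP violation the remaining four. It follows that $d_\alpha$ does not depend on the weak gauge couplings, the Higgs potential or the quark Yukawa couplings. In particular, it cannot contain $\ln(M/M_W)$.

We may therefore compute it in a simpler theory. We keep the interactions (\ref{lag}), treat the photon as a constant background field, and drop the other gauge bosons. As an infrared regulator we take the potential $\mu^2(|\phi^+|^2+|\phi^0|^2)$. This is an $SU(2)$-invariant mass term plus a source for $H$, so the argument above applies to this theory too. We work to first order in $y_\alpha$, in $v$ and in the field, and let $\mu\to0$ at the end.

\subsection{The dipole coefficient}

We use the background-field method \cite{NSVZ} in Euclidean space. The covariant momentum of the electron obeys $[\Pi_\mu,\Pi_\nu]=if_{\mu\nu}$ with $f=-eF$, so that
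\[
\slashed\Pi^2=\Pi^2+\F,\qquad \F=\tfrac i2f_{\mu\nu}\gamma_\mu\gamma_\nu .
\]
An operator is represented by the Fourier transform of its kernel, with the straight-line phase factor removed. To first order in $f$, operators then multiply as
\begin{equation}
A\star B=AB+\tfrac i2f_{\mu\nu}\,\partial_\mu A\,\partial_\nu B .
\label{star}
\end{equation}
The propagators are built from
\[
\Delta_p=\frac1{p^2+\mu^2},\qquad D_i(p^2)=\frac1{p^2+M_i^2},\qquad
S_\pm(p)=\frac{\slashed p}{p^2}\pm\frac{\{\slashed p,\F\}}{2p^4}.
\]
They are $\Delta_p$ for a scalar, $(M_i-i\slashed p)D_i$ for $N_i$, $-i\slashed p/p^2$ for a neutrino, and $-iS_-(p)$ for an electron. A charge-conjugate electron line gives $+iS_+(p)$, where $p$ is directed along the flow of negative charge.

The correction to the operator $i\slashed\Pi+m$ has the expansion
\begin{equation}
\begin{split}
\Sigma={}&i\big[\slashed p\,(Z_0+Z_1p^2)+Z_+\{\F,\slashed p\}+Z_-[\F,\slashed p]\big]P_L\\
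&+\big[(B_0+B_1p^2+B_F\F)\,mP_R+{\rm H.c.}\big],
\end{split}
\end{equation}
where $Z_0$, $Z_1$ and $Z_+$ are Hermitian flavour matrices. Here $p^2$ stands for $\slashed\Pi^2-\F$, and $p^2\slashed p$ for $\slashed\Pi^3-\frac12\{\F,\slashed\Pi\}$. The equation of motion reduces the dipole terms to $c\,m\F P_R+{\rm H.c.}$, with $c=B_F-B_1+\frac12Z_1-Z_+-Z_-$, and
\[
d_\alpha=-e\,m_\alpha\im c_{\alpha\alpha}.
\]

At one loop, with $\int_l=\int d^4l/(2\pi)^4$, the two chiral parts of $\Sigma$ are
\begin{equation}
i\,Y\!\int_l\slashed l\,D(l^2)\,\Delta_{p-l}\,Y^\dagger P_L,\qquad
Y\!\int_lD(l^2)\,\Delta_{p-l}\,Y^\dagger\,mP_R .
\label{oneloop}
\end{equation}
They give Hermitian $Z_{0,1}$ and $B_{0,1}$, and so no EDM. Their products do contribute. With $Z=1+Z_0$, the physical mass matrix is $Z^{-1/2}(1+B_0)m$. Normalizing the fields and expressing $m$ through this matrix turns $B_1$ into $Z^{-1/2}B_1(1+B_0)^{-1}Z^{1/2}$, while the $Z_1$ term stays Hermitian. Since $\im(Z_0B_1)_{\alpha\alpha}=-\im(B_1Z_0)_{\alpha\alpha}$, we obtain in the physical mass basis
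\begin{equation}
\im c_{\alpha\alpha}=\im\big(B_F-B_1-Z_-\big)^{\rm 2\,loops}_{\alpha\alpha}
+\im\big[B_1(B_0-Z_0)\big]_{\alpha\alpha}.
\label{imc}
\end{equation}
The last term accounts for the one-particle reducible diagrams.

\subsection{The diagrams}

A closed fermion loop would leave at most two factors of $Y$ on the open line. With two the flavour factor is real, and with none there is no spin dependence. We therefore need only the line
\[
e_R\overset{0}{\longrightarrow}L\overset{1}{\longrightarrow}N_j\overset{2}{\longrightarrow}(L\ {\rm or}\ L^c)\overset{3}{\longrightarrow}N_i\overset{4}{\longrightarrow}e_L ,
\]
where the numbers label the vertices. For $T^D$ the field $H$ appears at vertices $0,1,3$, and for $T^M$ at $0,1,2$. The other two vertices contain $H^\dagger$. One $H$ is replaced by $v$, and the remaining scalars are contracted in pairs. There are twelve possibilities:
\begin{center}
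\begin{tabular}{cc|ll|ll}
factor&$v$ at&pairs&diagram&pairs&diagram\\\hline
$T^D$&0&(12)(34)&reducible&(14)(23)&symmetric\\
$T^D$&1&(02)(34)&reducible&(04)(23)&symmetric\\
$T^D$&3&(02)(14)&III&(04)(12)&IV\\
$T^M$&0&(13)(24)&I&(14)(23)&symmetric\\
$T^M$&1&(03)(24)&II&(04)(23)&symmetric\\
$T^M$&2&(03)(14)&III&(04)(13)&IV
\end{tabular}
\end{center}
In a diagram with the pair (23), both singlets carry the same momentum. The integral is then symmetric in $M_i\leftrightarrow M_j$ and drops out. This is the rainbow cancellation of Refs.~\cite{Shab,FHT}. Counterterms for $Y$ and $M$ only redefine the parameters in (\ref{oneloop}) and give no EDM.

Diagrams I and II have two charged scalars. Diagrams III and IV have one charged and one neutral scalar; they represent the $Z$ and Higgs exchanges. Let $\pm k$ and $\pm l$ be the momenta of $N_i$ and $N_j$, and put
\[
q=k+l,\qquad x=k^2,\qquad y=l^2,\qquad z=q^2 .
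\]
With sums over $i,j$ understood, the Feynman rules give
\begin{align}
\Sigma_{\rm I+II}&=T^M_{ij}M_iM_j\int_k\!\int_lD_i(x)D_j(y)\;G\,\Big(-iP_L+\frac{\slashed l}{y}\,m_\alpha P_R\Big),\nonumber\\
G&=\Delta_{p+k}\star S_+(p+q)\star\Delta_{p+l},
\label{G}\\[1mm]
\Sigma_{\rm III+IV}&=\int_k\!\int_lD_i(x)D_j(y)\Big(T^D_{ij}-T^M_{ij}\frac{M_iM_j}{y}\Big)\,G'\,m_\alpha P_R,\nonumber\\
G'&=\Delta_q\,\slashed l\;\Delta_{p+k}\star\Big[S_-(p+q)+\frac{\slashed k}{x}\Big].
\label{Gp}
\end{align}
Neither $p$ nor the field enters a heavy propagator. In the imaginary part we may replace $D_i(x)D_j(y)$ by $\frac12{\cal A}$, where
\begin{equation}
\begin{split}
{\cal A}(x,y)&=D_i(x)D_j(y)-D_j(x)D_i(y)\\
&=(M_j^2-M_i^2)(y-x)\,D_i(x)D_j(x)D_i(y)D_j(y).
\end{split}
\label{A}
\end{equation}
The zero at $x=y$ suppresses the regions $q\to0$ and $k,l\to0$.

\subsection{Cancellation of the lepton-number conserving terms}

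Appendix A shows that the contribution of $G'$ to $B_F-B_1$ is
\begin{equation}
K=\mu^2\Delta_k^3\,\Delta_q\Big(\frac{l\cdot q}{z}+\frac{k\cdot l}{x}\Big)
+\frac{\Delta_k^2\Delta_q}{3z^2}\Big[(x-y)^2-\frac{(x+y)z}{2}-\frac{z^2}{2}\Big].
\label{K}
\end{equation}
The second term is bounded by $|k||l|/(x^2z^2)$. Multiplied by ${\cal A}$ or by ${\cal A}/y$, this bound is absolutely integrable, so we may set $\mu=0$. With $X=\max(x,y)$, the averages over the angle between $k$ and $l$ are
\begin{equation}
\av{\frac1z}=\frac1X,\qquad
\av{\frac1{z^2}}=\frac1{X|x-y|},\qquad
\av{\frac1{z^3}}=\frac1{|x-y|^3}.
\label{ang}
\end{equation}
The second term therefore averages to
\begin{equation}
\frac1{3x^2}\Big[\frac1{|x-y|}-\frac{x+y}{2X|x-y|}-\frac1{2X}\Big]=0,
\label{zero}
\end{equation}
because $x+y+|x-y|=2X$.

The first term of (\ref{K}) is a contact term: as $\mu\to0$,
\begin{equation}
x\,\mu^2\Delta_k^3\to\tfrac12\delta(x),\qquad\text{with }\int_0^\infty\delta(x)\,dx=1 .
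\label{delta}
\end{equation}
Consider its $T^D$ part. By (\ref{oneloop}), the $l$ integral at $k=0$ is the one that defines $B_0-Z_0$. The remaining integral $\int_k\mu^2\Delta_k^3D_i$ is the one that defines $-B_1$. Their product cancels the last term of (\ref{imc}), including its ultraviolet divergence. The $l$ integral minus its value at $k=0$ is convergent, and by (\ref{delta}) it gives nothing as $\mu\to0$.

Hence the coefficient of $\im T^D_{ij}$ vanishes for all $M_i$ and $M_j$. This does not follow from the rainbow cancellation alone. It needs both the identity (\ref{zero}) and the reducible diagrams.

\subsection{The Majorana terms}

After angular averaging, each $T^M$ diagram takes the form
\begin{equation}
\im c_{\alpha\alpha}=\sum_{ij}\frac{M_iM_j\im T^M_{ij}}{(16\pi^2)^2}\int_0^\infty\! dx\,dy\;\tfrac12{\cal A}(x,y)\,W(x,y).
\label{W}
\end{equation}
Let $t=\min(x,y)/X$. Appendix A gives the first two rows of the following table. The third follows from (\ref{K})--(\ref{delta}), since $\av{l\cdot q/z^2+k\cdot l/(xz)}=1/(2y)$ for $x<y$.
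\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
diagram&$X^2W$, $x<y$&$X^2W$, $x>y$&contact part of $W$\\\hline
I&$(1-t)/6$&$-(1-t)/6$&$0$\\
II&$2t/3$&$-1/3$&$\delta(x)/(2y)+\delta(y)/(4x)$\\
III+IV&$0$&$0$&$-\delta(x)/(4y)$
\end{tabular}
\end{center}
The contact parts add up to $\delta(x)/(4y)+\delta(y)/(4x)$, which is symmetric and drops out. They come from loop momenta of order $\mu$, so their cancellation checks the argument of Section 3.1. The antisymmetric part of the rest is
\begin{equation}
\tfrac12\big[W(x,y)-W(y,x)\big]=\frac{w(t)}{y^2},\qquad w(t)=\frac{2+t}{6}\qquad(x<y).
\label{w}
\end{equation}

Put $x=ty$, $r=M_j^2/M_i^2$ and $\varphi(u)=\ln u/(u-1)$. Partial fractions give
\begin{equation}
P(r,t)\equiv M_i^2M_j^2\int_0^\infty\frac{dy}{y}\,{\cal A}(ty,y)=\varphi(t/r)-\varphi(tr)-\ln r .
\label{P}
\end{equation}
The last integral, $\Phi(r)=\int_0^1w(t)P(r,t)\,dt$, follows from $u\varphi=\varphi+\ln u$ and $\int_0^r\varphi\,du=\pi^2/6-{\rm Li}_2(1-r)$. We arrive at our main result,
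\begin{equation}
\boxed{\;d_\alpha=-16\,e\,m_\alpha\Big(\frac{G_F}{16\pi^2}\Big)^2\sum_{i<j}\im\big[m^{(i)}m^{(j)\dagger}\big]_{\alpha\alpha}\;\Phi\Big(\frac{M_j^2}{M_i^2}\Big),\;}
\label{final}
\end{equation}
where
\begin{equation}
\begin{split}
\Phi(r)&=\frac16\Big[g(1/r)-g(r)-\frac52\ln r\Big],\\
g(r)&=\frac{2r+1}{r^2}\Big[\frac{\pi^2}{6}-{\rm Li}_2(1-r)\Big]+\frac{\ln r-1}{r}.
\end{split}
\label{Phi}
\end{equation}
The function obeys $\Phi(1/r)=-\Phi(r)$. Since $g'(1)=5-2\pi^2/3$ and $P(\infty,t)=-\ln t$,
\begin{equation}
\Phi(r)\simeq\frac{8\pi^2-75}{36}\ln r\quad(r\to1),\qquad\Phi(\infty)=\frac38 .
\label{limits}
\end{equation}
The first limit, with $\ln r=2\Delta M/M$, gives Eq.~(\ref{Cnew}). The second shows that a hierarchy of the heavy masses produces no large logarithm either. We shall also need $\Phi(16)=0.25529$ and $\Phi(256)=0.35295$.

\section{Discussion and Conclusions}

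We now ask how large the EDM (\ref{final}) can be. A convenient unit is
\[
u_\alpha=e\,m_\alpha\Big(\frac{G_F}{16\pi^2}\Big)^2,\qquad u_e=5.50\times10^{-32}\ecm\;{\rm GeV}^{-2}.
\]

\paragraph{The EDM as an area.}
Put $r=e^s$, $t=e^{-\tau}$, $h(\sigma)=1/(1+e^\sigma)$ and $\lambda=-h'$. The function $\lambda$ is an even probability density. Equation (\ref{P}) becomes
\[
P=\int d\sigma\,\big[h(\sigma-\tau)h(\sigma-s)-h(\sigma-\tau-s)h(\sigma)\big].
\]
It vanishes at $\tau=0$, and $\partial_s\partial_\tau P=\Lambda(s-\tau)+\Lambda(s+\tau)$, where $\Lambda=\lambda*\lambda$ is a convolution. Integrating with the weight (\ref{w}) gives
\begin{equation}
\frac{d}{ds}\Phi(e^s)=(\Lambda*\Omega)(s),\qquad
\Omega(\sigma)=\tfrac13e^{-|\sigma|}+\tfrac1{12}e^{-2|\sigma|}.
\label{conv}
\end{equation}
A convolution of positive even functions that decrease with $|s|$ has the same properties. So $\Phi(e^s)$ is increasing, it is concave for $s>0$, and $|\Phi|<3/8$.

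Direct integration shows that $\Omega(\sigma)=\frac34\int\psi(\sigma')\psi(\sigma'+\sigma)\,d\sigma'$, where $\psi$ is the probability density
\[
\psi(\sigma)=\frac2{\sqrt3}\Big[(\sqrt3-1)e^{-\sigma}+(2-\sqrt3)e^{-2\sigma}\Big]\quad\text{on }\sigma>0 .
\]
With the probability density $\chi=\lambda*\psi$, Eq.~(\ref{conv}) integrates to
\begin{equation}
\Phi(e^s)=\frac38\int d\sigma\,d\sigma'\,\chi(\sigma)\chi(\sigma')\,{\rm sgn}(s+\sigma'-\sigma).
\label{sgn}
\end{equation}
Define a curve in the complex plane by
\[
\zeta_{\alpha\beta}(\sigma)=\sum_im^{(i)}_{\alpha\beta}\int_{-\infty}^\sigma\chi\big(\sigma'-\ln(M_i^2/v^2)\big)\,d\sigma' .
\]
It runs from $0$ to $(m_\nu)_{\alpha\beta}$, and its length is at most $L_{\alpha\beta}=\sum_i|m^{(i)}_{\alpha\beta}|$. Inserting (\ref{sgn}) in (\ref{final}) gives
\begin{equation}
d_\alpha=12\,u_\alpha\sum_\beta{\cal S}_{\alpha\beta},\qquad
{\cal S}_{\alpha\beta}=\frac12\im\!\int\zeta^*_{\alpha\beta}\,d\zeta_{\alpha\beta}.
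\end{equation}
Here ${\cal S}_{\alpha\beta}$ is the signed area between the curve and its chord.

The signed area of any closed plane curve of length $\ell$, simple or not, is at most $\ell^2/4\pi$ in modulus \cite{Oss}. We can close our curve either by its chord or by its mirror image in the chord. This gives
\begin{equation}
|d_\alpha|\le\frac3\pi\,u_\alpha\sum_\beta\min\Big\{\big(L_{\alpha\beta}+|(m_\nu)_{\alpha\beta}|\big)^2,\;2L_{\alpha\beta}^2\Big\}.
\label{iso}
\end{equation}
The constant is the best possible for both entries. Indeed, take one flavour and let all heavy mass ratios grow, scaling the $m^{(i)}$ down together to keep $Y$ small. The curve tends to the polygon with consecutive sides $m^{(i)}$, which can approximate a circle or a semicircle.

\paragraph{The see-saw case.}
If the contributions to $m_\nu$ do not cancel, $\bar m^2=\sum_\beta L_{e\beta}^2$ is of the order of a light mass squared. For any number of singlets, (\ref{iso}) then gives
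\begin{equation}
|d_e|\le1.1\times10^{-49}\,(\bar m/{\rm eV})^2\ecm .
\end{equation}
With two singlets, whether or not their contributions cancel, we can substitute $m^{(2)}=m_\nu-m^{(1)}$ in (\ref{final}) and find
\begin{equation}
|d_e|\le6\,u_e\,\big|\im[m^{(1)}m_\nu^\dagger]_{ee}\big| .
\label{two}
\end{equation}
For the inputs of Ref.~\cite{ACP}, namely $m_\nu=3$ eV and $|m^{(1)}|$ up to 3 eV or 50 GeV, this is $3\times10^{-48}\ecm$ or $5\times10^{-38}\ecm$. The bounds quoted there are $1.5\times10^{-43}\ecm$ and $10^{-33}\ecm$. The loop function accounts for a factor of 60 in this comparison. The rest is numerical: with the first set of inputs and $\Delta M=M=10^{16}$ GeV, Eq.~(\ref{acp}) evaluates to $1.8\times10^{-46}\ecm$.

\paragraph{The fine-tuned case.}
With three distinct heavy masses the curve can close and still enclose an area. The EDM then need not vanish with $m_\nu$. To bound it in terms of mixing angles, we use
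\begin{equation}
\big|\Phi(e^s)-0.094\,s\big|\le0.023\cosh(s/2).
\label{cosh}
\end{equation}
To prove this, take $s\ge0$. Concavity, monotonicity and the values of $\Phi$ given above imply
\[
\min\{0.092\,s,\;0.1576+0.0352\,s,\;0.3529\}\le\Phi(e^s)\le0.11\,s .
\]
Equation (\ref{cosh}) now follows from $s\le\sqrt2\cosh(s/2)$ and from $c_1s-c_2\le4c_1e^{-1-c_2/(2c_1)}\cosh(s/2)$ for $c_1>0$.

When $m_\nu=0$, a term in $\Phi$ that is linear in $s=\ln M_j^2-\ln M_i^2$ cancels in the sum (\ref{final}). Therefore
\[
|d_\alpha|\le0.184\,u_\alpha\sum_\beta\Big(\sum_i|m^{(i)}_{\alpha\beta}|M_i\Big)\Big(\sum_j|m^{(j)}_{\alpha\beta}|/M_j\Big).
\]
Let $\theta_\beta^2=\sum_i|\theta_{\beta i}|^2$ and $Y_\beta^2=\sum_i|Y_{\beta i}|^2$. The Cauchy-Schwarz inequality gives, up to terms linear in $m_\nu$,
\begin{equation}
|d_e|\le3.1\times10^{-28}\ecm\;\times\;\theta_eY_e\sum_\beta\theta_\beta Y_\beta .
\label{tuned}
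\end{equation}
Precision data limit $\theta_\beta^2$ to a few times $10^{-3}$ or less \cite{fit}. For $\theta_e^2=\theta_\tau^2=2\times10^{-3}$, $Y_e=Y_\tau=1$ and negligible muon mixing, the bound is $1.2\times10^{-30}\ecm$, below the present limit.

As an example, take three Dirac singlets with masses 1, 4 and 16 TeV. Each is a degenerate Majorana pair. Couple the right-handed part of the $k$-th singlet to $L_e$, and the conjugate of its left-handed part to $L_\tau$, with equal couplings. Then $L_e-L_\tau$ and $L_\mu$ are conserved, which forbids neutrinoless double beta decay and radiative flavour-changing decays. Each pair contributes only to the $e\tau$ entry of $m_\nu$. Choose these contributions to be $e^{2\pi ik/3}\times1$ GeV, so that $m_\nu=0$. We find $\theta_e^2=\theta_\tau^2=1.3\times10^{-3}$, $Y_e^2=Y_\tau^2=0.69$, and
\begin{equation}
d_e=8\sqrt3\,\big[2\Phi(16)-\Phi(256)\big]\,u_e\,{\rm GeV}^2=1.2\times10^{-31}\ecm .
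\end{equation}
This is 43\% of the $\beta=\tau$ term of (\ref{tuned}), the only one that contributes. The example is severely tuned. Loops also generate a light mass \cite{Pil}, and one complex coupling must be adjusted to cancel the total to about one part in $10^{10}$. That adjustment changes $d_e$ only at three-loop order. EDMs near experimental reach were also found in Ref.~\cite{AT1}, with two sterile states whose masses and mixings were taken as independent. Equation (\ref{two}) shows that, at order $1/M^2$, two singlets are not enough if their tree-level see-saw mass is small.

\medskip
In summary, the two-loop lepton EDM of the see-saw model at order $1/M^2$ is given by (\ref{final}) and obeys the sharp bound (\ref{iso}). It vanishes if total lepton number is conserved, in line with the small loop function found numerically in Ref.~\cite{AT2}. Our bounds refer to this order. We have not computed the terms of order $v^2/M^4$ or the three-loop terms. They can dominate when an approximate lepton number makes (\ref{final}) small.

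\appendix
\section{Details of the two-loop calculation}

We abbreviate
\begin{gather*}
a=k\cdot q=\frac{z+x-y}2,\qquad b=l\cdot q=\frac{z-x+y}2,\\
n=k\cdot l=\frac{z-x-y}2,\qquad \Gamma=xy-n^2=ab-nz .
\end{gather*}
For vectors $A,B,C,E$ built from $k$ and $l$, averaging over common rotations gives $A_\mu B_\nu\to\frac14\delta_{\mu\nu}A\cdot B$ and
\begin{gather*}
\tfrac i2f_{\mu\nu}A_\mu B_\nu\,\slashed C\slashed E\to\tfrac1{12}\F\,\big[(A\cdot C)(B\cdot E)-(A\cdot E)(B\cdot C)\big],\\
\{\slashed q,\F\}\slashed l\to b\,\F,\qquad\slashed l\{\slashed q,\F\}\to b\,\F .
\end{gather*}
The coefficient of $p^2$ is extracted by $\frac18\partial_p^2$, using $\partial_\mu\Delta_k=-2k_\mu\Delta_k^2$, $\partial^2\Delta_k=-8\mu^2\Delta_k^3$ and $\partial^2(\slashed q/z)=-4\slashed q/z^2$. For $x<y$, Eq.~(\ref{ang}) and $\av z=x+y$ give
\begin{equation}
\begin{gathered}
\av{\frac az}=-\av{\frac nz}=\frac t2,\quad\av{\frac bz}=1-\frac t2,\quad
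\av{\frac a{z^2}}=0,\quad\av{\frac b{z^2}}=\frac1y,\\
\av{\frac{a^2}{z^2}}=\av{\frac{ab}{z^2}}=\frac t4,\quad\av{\frac{b^2}{z^2}}=1-\frac{3t}4,\quad\av{\frac\Gamma{z^2}}=\frac{3t}4,\\
\av{\frac{an}z}=-\av{\frac{bn}z}=\frac{x(1-t)}4,\quad\av{\frac\Gamma z}=\frac{x(3-t)}4 .
\end{gathered}
\label{avs}
\end{equation}
For $x>y$, exchange $a\leftrightarrow b$ and $x\leftrightarrow y$. If a diagram contributes $T^M_{ij}M_iM_j\int_k\int_lD_iD_jR$ to $c$, its weight in (\ref{W}) is $W=xy\av R$.

\subsection{Diagrams III and IV}

The coefficients of $\F$ and $p^2$ in (\ref{Gp}) are
\begin{align*}
\F:&\quad-\Delta_q\Big[\frac{\Delta_kb}{2z^2}+\Delta_k^2\Big(\frac n{6z}+\frac{ab}{3z^2}\Big)\Big],\\
p^2:&\quad-\Delta_q\Big[\frac{\Delta_kb}{2z^2}+\Delta_k^2\Big(\frac n{2z}-\frac{ab}{z^2}\Big)+\mu^2\Delta_k^3\Big(\frac bz+\frac nx\Big)\Big].
\end{align*}
Their difference is (\ref{K}), whose square bracket equals $nz-4ab$.

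\subsection{Diagram II}

Let $V^\pm=k\Delta_k\pm l\Delta_l$. By (\ref{star}) and (\ref{G}),
\begin{equation}
G=\Delta_k\Delta_l\Big\{\frac{\slashed q}z+\frac{\{\slashed q,\F\}}{2z^2}
+\frac i2f_{\mu\nu}\Big[-2V^-_\mu\Big(\frac{\gamma_\nu}z-\frac{2q_\nu\slashed q}{z^2}\Big)
+4\Delta_k\Delta_l\frac{k_\mu l_\nu\slashed q}z\Big]\Big\},
\label{Gexp}
\end{equation}
where each of $k$, $l$ and $q$ is to be shifted by $p$. The coefficients in $G\slashed l$ are
\begin{align*}
\F:&\quad\Delta_k\Delta_l\Big[\frac b{2z^2}+\frac{V^-\!\cdot l}{6z}+\frac{b\,V^-\!\cdot q}{3z^2}+\frac{\Delta_k\Delta_l\Gamma}{3z}\Big],\\
p^2:&\quad\Delta_k\Delta_l\Big[-\frac b{2z^2}-\frac{V^+\!\cdot l}{2z}+\frac{b\,V^+\!\cdot q}{z^2}
+\frac bz\big(n\Delta_k\Delta_l-\mu^2\Delta_k^2-\mu^2\Delta_l^2\big)\Big].
\end{align*}
Subtracting and dividing by $y$,
\begin{equation}
\begin{split}
R_{\rm II}=\frac{\Delta_k\Delta_l}y\Big[&\mu^2(\Delta_k^2+\Delta_l^2)\frac bz+\frac b{z^2}-\frac{2\Gamma\Delta_k}{3z^2}\\
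&+\Delta_l\Big(\frac y{3z}-\frac{4b^2}{3z^2}\Big)+\Delta_k\Delta_l\frac{\Gamma-3nb}{3z}\Big].
\end{split}
\label{RII}
\end{equation}
By (\ref{delta}) and (\ref{avs}), the first term gives the contact part $\delta(x)/(2y)+\delta(y)/(4x)$. With $\xi=x\Delta_k$ and $\rho=y\Delta_l$, the other terms give
\[
X^2W_{\rm II}=\xi\rho\times
\begin{cases}
1-\frac12\xi-\rho(1-t)+\xi\rho\big(\frac12-\frac t3\big),&x<y,\\[1mm]
-\frac12\xi+\frac16\xi\rho,&x>y.
\end{cases}
\]
This is bounded uniformly in $\mu$, and ${\cal A}/X^2$ is integrable. We may therefore set $\xi=\rho=1$, which gives $2t/3$ and $-1/3$.

\subsection{Diagram I}

The first two terms of (\ref{Gexp}) are symmetric in $k\leftrightarrow l$ and drop out. Write the rest as $\frac i2f_{\mu\nu}U_{\mu\nu\kappa}\gamma_\kappa$. After averaging, its term linear in $p$ is
\[
\frac{\partial\cdot J}{12}\;\frac i2f_{\mu\nu}p_\mu\gamma_\nu=-\frac{\partial\cdot J}{48}\,[\F,\slashed p],\qquad
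J_\mu=U_{\mu\nu\nu}-U_{\nu\mu\nu},
\]
where $\partial=\partial/\partial p$. Hence $R_{\rm I}=-\partial\cdot J/48$, with
\[
J_\mu=\Delta_k\Delta_l\Big[-\frac{2V^-_\mu}z-\frac{4q_\mu V^-\!\cdot q}{z^2}+\frac{4\Delta_k\Delta_l(bk_\mu-al_\mu)}z\Big].
\]
The divergences of the three terms, divided by $\Delta_k\Delta_l$, are
\begin{gather*}
\frac{4V^-\!\cdot q}{z^2}-\frac{8\mu^2(\Delta_k^2-\Delta_l^2)}z,\\
-\frac{4V^-\!\cdot q}{z^2}-\frac{4(\Delta_k-\Delta_l)}z+\frac{16(a^2\Delta_k^2-b^2\Delta_l^2)}{z^2},\\
\frac{\Delta_k-\Delta_l}z\,\big(12-16\Gamma\Delta_k\Delta_l\big).
\end{gather*}
In the last line we used $(y-x)\Delta_k\Delta_l=\Delta_k-\Delta_l$. The sum gives
\begin{equation}
R_{\rm I}=\frac{\Delta_k\Delta_l^3}6\Big[\frac yz+\frac{2b^2}{z^2}-\frac{2\Gamma\Delta_k}z\Big]-(k\leftrightarrow l).
\end{equation}
For $x<y$, using $\xi(1-\rho)=t\rho(1-\xi)$,
\[
X^2W_{\rm I}=\frac{\xi\rho^2}{12}\Big\{\rho\big[6-3t-\xi(3-t)\big]-\xi^2-3\xi(1-\xi)\Big\}.
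\]
This is again bounded, so there is no contact part. The limit $\xi,\rho\to1$ is $(1-t)/6$.

\section{A second calculation and comparison with Ref.~\cite{ACP}}

\subsection{Explicit photon vertices}

We recompute diagrams I and II at $\mu=0$ without the product (\ref{star}), omitting contact parts. Let $p$ and $p'$ be the incoming and outgoing momenta, and $\varepsilon$ the polarization vector times the electron charge. We set $p^2=p'^2=p\cdot p'=0$ and $p\cdot\varepsilon=p'\cdot\varepsilon$. With $S_q=\slashed q/q^2$, the one-photon part of $G$ is
\begin{equation*}
\begin{split}
\delta G=\Delta_{p'+k}\Delta_{p+l}\big[&S_{q+p}\,\slashed\varepsilon\,S_{q+p'}
+2(k+p)\cdot\varepsilon\;\Delta_{p+k}S_{q+p}\\
&+2(l+p)\cdot\varepsilon\;\Delta_{p'+l}S_{q+p'}\big].
\end{split}
\end{equation*}
The first term has the photon on the lepton ($e$), and the others have it on a scalar ($\phi$).

Between on-shell spinors, $\F$, $\slashed p\slashed\varepsilon$ and $\slashed\varepsilon\slashed p'$ all reduce to $2p\cdot\varepsilon$, while $\slashed\varepsilon\slashed p$ and $\slashed p'\slashed\varepsilon$ give no dipole. So $R_{\rm II}$ is half the coefficient of $p\cdot\varepsilon$ in $\delta G\,\slashed l/y$. Likewise, $R_{\rm I}$ is a quarter of the difference between the coefficients of $(p\cdot\varepsilon)\slashed p$ and $(p\cdot\varepsilon)\slashed p'$ in $\delta G$. The rank-four average of $A_\mu B_\nu C_\kappa E_\sigma$ contains $\delta_{\mu\nu}\delta_{\kappa\sigma}$ with coefficient $[5(AB)(CE)-(AC)(BE)-(AE)(BC)]/72$. We find
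\begin{align*}
R^e_{\rm I}&=\frac1{xy^2}\Big[\frac{2b^2}{9yz^2}-\frac1{18z}-\frac b{12z^2}\Big]-(k\leftrightarrow l),\\
R^\phi_{\rm I}&=\frac1{36x^2yz}\Big[1+\frac{b-5n-2a}y-\frac{3a}z-\frac{4an}{xy}-\frac{4a^2}{xz}+\frac{8bn}{y^2}+\frac{2ab}{yz}\Big]-(k\leftrightarrow l),\\
R^e_{\rm II}&=\frac1{xy^2}\Big[\frac b{z^2}-\frac\Gamma{3xz^2}-\frac{2b^2}{3yz^2}+\frac1{6z}\Big],\\
R^\phi_{\rm II}&=\frac1{xy^2}\Big[\frac{\Gamma-3nb}{3xyz}-\frac\Gamma{3xz^2}-\frac{2b^2}{3yz^2}+\frac1{6z}\Big].
\end{align*}
By (\ref{avs}), their contributions to $w(t)$ are, in the same order,
\[
\frac{1-2t}{12},\qquad\frac1{12},\qquad\frac{1+t}4,\qquad\frac{t-1}{12}.
\]
The sum is $(2+t)/6$, in agreement with (\ref{w}).

\subsection{Unitary gauge}

This subsection is not needed for the derivation of (\ref{final}). The three diagrams of Ref.~\cite{ACP} have the photon on the lepton or on one of the $W$ bosons. In unitary gauge, their terms in $\pi^2$ and $\ln(M/M_W)$ come from the longitudinal parts $\Pi_\mu(\Pi^2+M_W^2)^{-1}\Pi_\nu/M_W^2$ of both $W$ propagators.

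Summing over light and heavy neutrinos then gives diagram I, with three changes. It is multiplied by $(1+\slashed\Pi S_k)$ on the left and by $(1+S_l\slashed\Pi)$ on the right, and $S_k\slashed\Pi S_l$ is added to the lepton propagator. The outer factors generate diagram II and its conjugate. The added term factorizes into one-loop integrals, starts at $\slashed\Pi^3$ and gives no dipole. The sum of the three diagrams thus has the weight (\ref{w}), apart from contact terms.

The division among the three diagrams is different, however. For the photon on the lepton, $S_{q+p}\slashed\varepsilon S_{q+p'}$ becomes $(S_{q+p}-S_k)\slashed\varepsilon(S_{q+p'}-S_l)$. This adds
\begin{align*}
\delta R^e_{\rm I}&=\frac1{36xy^2z}\Big[5+\frac{3b}z-\frac{6b}y-\frac{2b^2}{yz}+\frac{2(4an-bx)}{x^2}\Big]-(k\leftrightarrow l),\\
\delta R^e_{\rm II}&=\frac1{x^2y^2}\Big[\frac{4bn-ay}{6yz}-\frac\Gamma{3z^2}-\frac n{2z}+\frac{nx}{2yz}\Big],
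\end{align*}
with weights $-\frac1{24t}+\frac1{18}+\frac{5t}{72}$ and $\frac1{8t}-\frac1{12}-\frac t{24}$. The weights for the photon on the lepton and on the $W$ bosons are therefore
\[
w_e=\frac1{12t}+\frac{11}{36}+\frac t9,\qquad
w_W=w-w_e=-\frac1{12t}+\frac1{36}+\frac t{18}.
\]

By (\ref{P}), a term $t^N$ in the weight contributes $32\int_0^1t^N[-2t\varphi'(t)-1]\,dt$ to $C$. For $N\ge0$ this is $\frac{32}3(N+1)\pi^2$ plus a rational number. For $N=-1$ the integral is cut off at $x\sim M_W^2$ and gives $32\ln(M^2/M_W^2)$ plus a rational number. The logarithm cancels in $w_e+w_W$, as it must. The difference instead gives
\begin{equation}
w_e-w_W=\frac1{6t}+\frac5{18}+\frac t{18}
\quad\Longrightarrow\quad
C=\frac{32}3\ln\frac M{M_W}+\frac{112}{27}\pi^2+\text{rational}.
\end{equation}
Both coefficients coincide with those of Eq.~(\ref{acp}). This strongly suggests that the two types of diagram were combined there with the opposite relative sign, which violates the electromagnetic Ward identity. We have not computed the rational term for this combination, as it also involves transverse $W$ bosons.

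\end{document}
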